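\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Pot}{\mathcal{D}^{\mathrm{pot}}}
\newcommand{\QCoh}{\mathsf{QCoh}}
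\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Kashiwara's Lemma for potent $\cD$-modules on arbitrary Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erlikhman and Schefers proved Kashiwara's Lemma for potent $\cD$-modules on linearly scalloped stacks with affine diagonal. We prove it for every derived Artin stack almost of finite type in characteristic zero, with no further condition on the diagonal, the stabilizers or the local structure. We then determine how far the statement extends. Pushforward along a proper morphism of Deligne--Mumford type is fully faithful exactly when the morphism is finite and radicial. Over an arbitrary Noetherian base ring, the lemma holds for a closed immersion exactly when its derived reduction modulo every prime is an open immersion.
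\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}
In characteristic zero, a $\cD$-module on a smooth variety $X$ that is supported on a smooth closed subvariety $Z$ comes from a unique $\cD$-module on $Z$. This is Kashiwara's Lemma \cite[Theorem 1.6.1]{HTT}. By work of Ben-Zvi--Nadler \cite{BN12} and Preygel \cite{Pre}, the $2$-periodic $\cD$-modules on a scheme $X$ can be recovered from the rotation action of $S^1$ on the derived loop space $\cL X$, as the category
\[
\Pot(X):=\Ind\big(\Coh(\cL X)^{tS^1}\big).
\]
For a stack the same formula gives a larger category, whose objects Ben-Zvi and Nadler call \emph{potent $\cD$-modules} \cite{BN25}. It does not satisfy smooth descent, so Kashiwara's Lemma cannot be imported from an atlas.

Erlikhman and Schefers \cite[Theorem 1.1]{ES1} proved that the lemma nevertheless holds when $X$ is almost of finite type over an algebraically closed field of characteristic zero, has affine diagonal, and is linearly scalloped in the sense of \cite{KR}. Our first theorem removes the last two hypotheses and enlarges the class of base rings.

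\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $X$ be a derived Artin stack almost of finite type over a Noetherian $\bQ$-algebra. Let $i\colon Z\to X$ be a closed immersion almost of finite presentation, with open complement $j\colon U\to X$. Then
\[
i_*\colon \Pot(Z)\longrightarrow\Pot(X)
\]
is fully faithful with essential image $\Pot_Z(X):=\ker(j^*)$. Moreover, $j^*$ has a fully faithful continuous right adjoint $j_*$, and there is a fiber sequence $i_*i^!\to\id\to j_*j^*$.
\end{thm}

\begin{rem}
Higher Artin stacks are allowed, as are non-affine stabilizers and non-separated diagonals. The theorem is also strictly stronger than that of \cite{ES1} among $1$-stacks with affine diagonal; see Example \ref{ex:nonscalloped}. For stacks that are not quasi-compact, see Remark \ref{rem:nonqc}.
\end{rem}

Two hypotheses remain: the morphism is a closed immersion, and the characteristic is zero. The next two theorems say exactly how far the first can be relaxed among proper morphisms of Deligne--Mumford type, and how far the second can be relaxed. All stacks in them are derived Artin stacks almost of finite type over the base.

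\begin{thm}[Theorem \ref{thm:proper}]\label{intro:proper}
Let $f\colon Y\to X$ be a proper morphism of Deligne--Mumford type between stacks over a Noetherian $\bQ$-algebra. Then $f_*\colon\Pot(Y)\to\Pot(X)$ is fully faithful if and only if $f$ is finite and radicial. In that case its essential image consists of the objects supported on $f(Y)$, and it is an equivalence if and only if $f$ is surjective.
\end{thm}

Here finite morphisms are representable by definition. Every proper morphism between $1$-stacks with affine stabilizers in characteristic zero is of Deligne--Mumford type. We do not classify the non-proper morphisms with fully faithful pushforward. As a consequence of the first two theorems, $\Pot$ satisfies excision for abstract blow-ups (Corollary \ref{cor:excision}).

\begin{thm}[Theorem \ref{thm:base}]\label{intro:base}
Let $i\colon Z\to X$ be a closed immersion of stacks over an arbitrary Noetherian ring. Then $i_*\colon\Pot(Z)\to\Pot_Z(X)$ is an equivalence if and only if the derived reduction $i\otimes_\bZ\bF_p$ is an open immersion for every prime $p$.
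\end{thm}

Over a field of positive characteristic, Kashiwara's Lemma therefore fails for every closed immersion that is not also open.

\subsection{Motivation}

\subsubsection{Earlier work}
For schemes over a field of characteristic zero, Theorem \ref{intro:main} follows from Preygel's comparison with crystals \cite{Pre}. The proof in \cite{ES1} reduces to that comparison in stages. Nisnevich descent leads to a quotient by a reductive group $G$. The problem is then studied over each point of $G/\!\!/G$, using the equivariant localization theorems of \cite{Ch,BCHN} and results announced in forthcoming work. The scallop hypothesis is what makes the first stage possible. The sequel \cite{ES2} constructs a six-functor formalism for stacks with affine diagonal and their formal completions.

Our proof uses none of these results and no presentation of the stack as a quotient. From \cite{ES1} we take the formulation of the problem and the d\'evissage by powers of an ideal that gives essential surjectivity.

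\subsubsection{Goodwillie's theorem}
The model for our argument is Goodwillie's theorem that periodic cyclic homology is invariant under nilpotent extensions in characteristic zero \cite{Goo}. There one filters by powers of the ideal and shows that the periodicity operator kills the graded pieces of positive weight. We prove a version with coefficients in arbitrary equivariant coherent sheaves, and the vanishing comes from the cotangent complex of the loop space.

Some failure in characteristic $p$ is to be expected, in view of the behavior of crystalline differential operators \cite{BMR} and of periodic theories \cite{Hor}. Theorem \ref{intro:base} shows that there are no exceptions beyond the trivial ones. The computation behind it is a simple instance of the mechanism in the non-commutative Cartier isomorphism \cite{Kal}.

\subsection{Outline of proof}

\subsubsection{The cotangent complex is induced}
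Let $u\in H^2(BS^1)$ be the class inverted in the Tate construction, and let $h=\cL i$. A deformation of a loop is a section of a complex over the circle, and rotation moves the points of the circle freely. Hence
\[
\bL_{\cL Z/\cL X}\simeq\ind(\ev^*\bL_{Z/X})
\]
is induced from the trivial subgroup of $S^1$. So $u$ acts by zero on it and, in characteristic zero, on all of its positive symmetric powers.

\subsubsection{Full faithfulness}
The failure of $h_*$ to be fully faithful is measured by the fiber of the counit $h^*h_*F\to F$. We filter this fiber by tensor powers of the ideal of the diagonal in $\cL Z\times_{\cL X}\cL Z$. The Hochschild--Kostant--Rosenberg theorem expresses the graded pieces through positive symmetric powers of $\bL_{\cL Z/\cL X}$, so $u$ kills them. The stages of the filtration become more and more connective, so a given map to a bounded complex involves only finitely many graded pieces. It is therefore killed by a power of $u$. The argument applies to any circle action (Theorem \ref{thm:general}).

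\subsubsection{The converse statements}
If $f_*$ is fully faithful, then restriction to a constant loop shows that the reduced Hochschild complex of each fiber of $f$ has only $u$-torsion cyclic cohomology. In characteristic zero we contradict this with the Chern character of a point, unless the fiber is topologically trivial. In characteristic $p$ we contradict it with a cyclic cocycle of weight $p$, unless the derived fiber is trivial.

\subsection{Structure of paper}
Section \ref{sec:conv} fixes notation, and Section \ref{sec:prelim} collects the facts we need about circle actions and loop spaces. Section \ref{sec:potent} treats supports and essential surjectivity. Section \ref{sec:nil} contains the main argument. Theorems \ref{intro:main}, \ref{intro:proper} and \ref{intro:base} are proved in Sections \ref{sec:zero}, \ref{sec:proper} and \ref{sec:base}.

\section{Conventions and notation}\label{sec:conv}

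\subsection{Stacks}
Fix a Noetherian commutative ring $k$. We say that we are \emph{in characteristic zero} if $k$ is a $\bQ$-algebra; this is assumed only where stated. Derived geometry is based on simplicial commutative rings, functors are derived, and gradings are cohomological.

A \emph{stack} is a derived Artin stack over $k$, $n$-geometric for some $n$, that is almost of finite type. This means that it is locally almost of finite type, and that it and all its iterated diagonals are quasi-compact. Stacks are closed under finite limits and passage to open substacks, and their underlying spaces $|X|$ are Noetherian. An \emph{$S^1$-stack} is a stack with an action of the circle $S^1=B\bZ$. A complex on a stack is \emph{almost perfect} if it is bounded above with coherent cohomology sheaves, and \emph{coherent} if it is also bounded below.

\subsection{Morphisms}\label{ssec:morphisms}
A morphism of stacks $f\colon Y\to X$ is \emph{finite} (resp.\ a \emph{closed immersion}) if it is affine and its classical truncation is finite (resp.\ a closed immersion). It is \emph{proper of Deligne--Mumford type} if, for every affine $T\to X$, the truncation of $Y\times_XT$ is a proper Deligne--Mumford stack over the truncation of $T$. We use two further terms.
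\begin{enumerate}
\item $f$ is \emph{tamely proper} if it is finite, or if we are in characteristic zero and it is proper of Deligne--Mumford type.
\item $f$ is a \emph{finite injection} if it is finite and its fiber over any field-valued point $\Spec\kappa\to X$ is empty or has reduction $\Spec\kappa$.
\end{enumerate}
Closed immersions are finite injections. In characteristic zero, the finite injections are the finite radicial morphisms.

We use the following standard facts (see \cite[Appendix A]{HLP}). If $f$ is affine, an open immersion, or tamely proper, then $f_*$ has finite cohomological amplitude, commutes with colimits and arbitrary base change, and satisfies the projection formula. If $f$ is tamely proper, then $f_*$ also preserves coherent and almost perfect complexes.

\subsection{Glossary of categories}
Write $k[u]:=C^*(BS^1;k)$, with $u$ in degree $2$. For an $S^1$-stack $Y$, with prestack quotient $Y/S^1$, we use the following $k[u]$-linear categories.
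\begin{itemize}
\item $\sQ(Y):=\QCoh(Y)^{S^1}=\QCoh(Y/S^1)$, with the $t$-structure for which the forgetful functor $\oblv$ to $\QCoh(Y)$ is $t$-exact. We use this notation also when $Y$ is not of finite type.
\item $\sC(Y):=\Coh(Y)^{S^1}$, the full subcategory of $\sQ(Y)$ of objects whose underlying complex is coherent.
\item $\sI(Y):=\Ind(\sC(Y))$.
\item $\sT(Y):=\sI(Y)\otimes_{k[u]}k[u^{\pm1}]=\Ind(\Coh(Y)^{tS^1})$.
\end{itemize}
Equivariant morphisms induce $k[u]$-linear pullbacks and pushforwards on $\sQ$ that commute with $\oblv$. The facts in \S\ref{ssec:morphisms} thus hold equivariantly. Unless stated otherwise, $\Hom$ and $\Ext^*$ are taken in $\sQ$. A superscript $+$ denotes the bounded below objects.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group actions}
Let $Y$ be an $S^1$-stack. The functor $\oblv$ has a left adjoint $\ind\colon\QCoh(Y)\to\sQ(Y)$.

\begin{lem}\label{lem:ind}
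For $E\in\QCoh(Y)$ and $M\in\sQ(Y)$, the class $u$ acts by zero on every retract of $\ind(E)\otimes M$.
\end{lem}

\begin{proof}
The class $u$ restricts to zero along $\mathrm{pt}\to BS^1$, so $\oblv$ kills the map $u\colon\ind E\to\ind E[2]$. By adjunction this map is null. The action of $u$ on $\ind(E)\otimes M$ is obtained by tensoring it with $M$, and vanishing passes to retracts.
\end{proof}

The action gives a natural automorphism of every object of $\QCoh(Y)^\heartsuit$, its \emph{monodromy}. Since $\QCoh(Y)^\heartsuit$ is an ordinary category, $\sQ(Y)^\heartsuit$ is its full subcategory of sheaves with trivial monodromy. This subcategory is closed under subobjects and quotients.

The category $\sI(Y)$ has a right complete $t$-structure, compatible with filtered colimits, with $\sI(Y)^{\geq0}=\Ind(\sC(Y)^{\ge0})$ and $\sI(Y)^{\leq0}=\Ind(\sC(Y)^{\le0})$ \cite[Proposition 2.13]{AGH}. The next lemma is of a standard kind (compare \cite[\S4]{Pre}). We include the proof because our stacks are more general than usual.

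\begin{lem}\label{lem:reg}
Every object of $\sQ(Y)^\heartsuit$ is the filtered union of its coherent subobjects. The continuous functor $\sI(Y)\to\sQ(Y)$ extending the inclusion of $\sC(Y)$ is $t$-exact and restricts to an equivalence $\sI(Y)^+\simeq\sQ(Y)^+$.
\end{lem}

\begin{proof}
For the first claim we may forget the action, and we argue as in \cite[Proposition 15.4]{LMB}. Let $a\colon T\to Y$ be a smooth affine atlas, and let $a_\circ$ denote the underived pushforward. It commutes with filtered colimits because $a$ and its diagonal are quasi-compact. Given $M$ in the heart, write $a^*M$ as a filtered union of coherent subsheaves $N_\lambda$. Let $M_\lambda\subset M$ be the preimage of $a_\circ N_\lambda$ under $M\to a_\circ a^*M$. Then $M=\bigcup M_\lambda$, and $a^*M_\lambda\subset N_\lambda$, so $M_\lambda$ is coherent.

Next, for $F\in\sC(Y)$, the functor $\Hom(F,-)$ commutes with filtered colimits in $\sQ(Y)^{\ge0}$. The non-equivariant version holds on affine schemes because $F$ is almost perfect. It extends to $n$-geometric stacks by induction on $n$, using the \v Cech nerve of an affine atlas, because totalization commutes with filtered colimits of uniformly bounded below complexes. The same is true of the limit over $BS^1$, which has finite skeleta.

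It follows that $\sI(Y)\to\sQ(Y)$, which is $t$-exact by construction, is fully faithful on $\sI(Y)^+$. The image of $\sI(Y)^+$ contains the heart by the first claim, hence all bounded objects. It then contains every $G=\colim_n\tau^{\le n}G$ in $\sQ(Y)^+$.
\end{proof}

\subsection{The Hochschild--Kostant--Rosenberg theorem}
For an equivariant morphism $h\colon W\to V$, we regard $\bL_{W/V}$ as the object of $\sQ(W)$ given by the cotangent complex of $W/S^1\to V/S^1$. We need the HKR theorem of \cite{BN12,TV} in equivariant form. The usual proof gives this.

\begin{lem}\label{lem:hkr}
In characteristic zero, let $h\colon W\to V$ be an affine equivariant morphism, with diagonal $\Delta\colon W\to W\times_VW$. Then $\Delta^*\Delta_*\cO_W\simeq\Sym(\bL_{W/V}[1])$ as commutative algebras in $\sQ(W)$.
\end{lem}

\begin{proof}
Let $A=h_*\cO_W$, a commutative algebra in $\sQ(V)$. Its category of modules is $\sQ(W)$, its cotangent complex is $\bL_{W/V}$, and $\Delta^*\Delta_*\cO_W$ is the $A$-algebra $A\otimes_{A\otimes A}A$. For a commutative $A$-algebra $B$, a map of $A$-algebras $A\otimes_{A\otimes A}A\to B$ is a loop in $\Map_{\mathrm{CAlg}}(A,B)$ at the structure map. Equivalently, it is a lift of the structure map to $B\otimes_\bQ C^*(S^1;\bQ)$.

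The augmented commutative algebra $C^*(S^1;\bQ)$ is the trivial square-zero extension $\bQ\oplus\bQ[-1]$, since both are free on a class of degree $1$. So the space of lifts is naturally $\Map_A(\bL_{W/V},B[-1])$. This functor of $B$ is corepresented by $\Sym_A(\bL_{W/V}[1])$.
\end{proof}

\subsection{Loop spaces}
The loop space $\cL X=\Map(S^1,X)=X\times_{X\times X}X$ of a stack is formed over $k$. It is an $S^1$-stack under rotation. Let $\ev\colon\cL X\to X$ be evaluation at the base point.

\begin{lem}\label{lem:loops}
Let $f\colon Y\to X$ be a morphism of stacks.
\begin{enumerate}
\item If $f$ is an open immersion, then $\cL Y=\ev^{-1}(Y)$.
\item If $f$ is a closed immersion, a finite injection, or tamely proper, then so is $\cL f$.
\item If $f$ is a finite injection, then $\cL f$ has image $\ev^{-1}(f|Y|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $\cL f$ as $\cL Y\to\cL X\times_XY\to\cL X$. The second map is a base change of $f$, and the first is a base change of the diagonal $Y\to Y\times_XY$. This diagonal is an isomorphism if $f$ is an open immersion. It is a surjective closed immersion if $f$ is a finite injection, and it is finite if $f$ is tamely proper. All three claims follow.
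\end{proof}

The next lemma is the usual formula for the cotangent complex of a mapping stack, with the rotation action retained.

\begin{lem}\label{lem:cotangent}
For any morphism of stacks $Z\to X$, there is an isomorphism $\bL_{\cL Z/\cL X}\simeq\ind(\ev^*\bL_{Z/X})$ in $\sQ(\cL Z)$.
\end{lem}

\begin{proof}
Let $T$ be an affine derived scheme. A point $t\colon T\to\cL Z/S^1$ consists of an $S^1$-torsor $C$ in spaces and a map $\gamma\colon C\to Z(T)$. The pullback of $\cL Z\to\cL Z/S^1$ along $t$ is $T\times C\to T$, and $\ev$ restricts to $\gamma$ on $T\times C$. The functor $\ind$ is given by the colimit along the fibers of $\cL Z\to\cL Z/S^1$. Therefore
\[
t^*\ind(\ev^*\bL_{Z/X})\simeq\colim_{c\in C}\gamma(c)^*\bL_{Z/X}.
\]
Let $M\in\QCoh(T)^{\le0}$, with trivial square-zero extension $T[M]$. An extension of $t$ to $T[M]$ over $\cL X/S^1$ is a $C$-indexed family of extensions of the points $\gamma(c)$ over $X$. The space of these is
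\[
\lim_{c\in C}\Map\big(\gamma(c)^*\bL_{Z/X},M\big)\simeq\Map\big(t^*\ind(\ev^*\bL_{Z/X}),M\big).
\]
These identifications are natural in $(T,t,M)$. They give the universal property of the relative cotangent complex.
\end{proof}

\section{Potent $\cD$-modules}\label{sec:potent}

\begin{defn}[\cite{BN25,ES1}]
The category of \emph{potent $\cD$-modules} on a stack $X$ is $\Pot(X):=\sT(\cL X)$.
\end{defn}

We identify $\sT(Y)$ with the full subcategory of $\sI(Y)$ on which $u$ is invertible. The localization functor is $M\mapsto M[u^{-1}]=\colim(M\to M[2]\to\cdots)$. The objects $F[u^{-1}]$ with $F\in\sC(Y)$ are compact generators of $\sT(Y)$, and
\[
\Hom_{\sT(Y)}(F[u^{-1}],G[u^{-1}])=\Hom(F,G)[u^{-1}]\qquad(F,G\in\sC(Y)).
\]

For an equivariant tamely proper morphism $h$, the functor $h_*$ on $\sC$ extends continuously to $\sI$. So does $j^*$ for an equivariant open immersion $j$. These extensions preserve compact objects, so they have continuous right adjoints $h^!$ and $j_*$. All four functors are $k[u]$-linear and commute with inverting $u$, so they restrict to $\sT$.

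On bounded below objects, $h_*$ and $j_*$ agree under Lemma \ref{lem:reg} with the usual pushforwards. For $h_*$ this holds by continuity and left $t$-exactness. For $j_*$ it holds because $j^*$ is $t$-exact, so that both versions are right adjoint to $j^*$ on bounded below objects.

For a morphism of stacks $f$, we write $f_*$, $f^!$ and $f^*$ for the functors on $\Pot$ attached to $\cL f$, when they are defined. For an open immersion $j$, our $j^*$ is the functor denoted $j^!$ in \cite{ES1}.

\subsection{Potent $\cD$-modules with support}
Let $h\colon W\to V$ be an equivariant finite injection of $S^1$-stacks, and let $j\colon V'\to V$ be the open complement of its image. Put
\[
\sT_W(V):=\ker\big(j^*\colon\sT(V)\to\sT(V')\big).
\]
By Lemma \ref{lem:loops}, $\Pot_Z(X)=\sT_{\cL Z}(\cL X)$ for a closed substack $Z\subset X$.

\begin{lem}\label{lem:devissage}
Every $F\in\sC(V)$ with $j^*F=0$ lies in the stable subcategory generated by $h_*\sC(W)$.
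\end{lem}

\begin{proof}
We use Noetherian induction on the support $S\subset h(|W|)$ of $F$. By truncation we may assume that $F$ is in the heart. Filter $F$ by powers of the ideal of the reduced substack $S$. The filtration is finite, and its subquotients have trivial monodromy. So we may also assume that this ideal kills $F$.

Let $F'$ be the quotient of $H^0(h^*F)$ obtained by restricting to the reduced substack $h^{-1}(S)$. It has trivial monodromy, so it lies in $\sC(W)^\heartsuit$. Consider the natural map $F\to h_*F'$ on a smooth chart of $V$. At a generic point $\eta$ of $S$, the stalk of $F$ is a $\kappa(\eta)$-vector space, and the reduced fiber of $h$ is $\Spec\kappa(\eta)$. Hence the map is an isomorphism at $\eta$. Its kernel and cokernel are objects of $\sC(V)^\heartsuit$ supported on proper closed subsets of $S$, and the induction hypothesis applies to them.
\end{proof}

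\begin{prop}\label{prop:support}
The functor $j_*\colon\sT(V')\to\sT(V)$ is fully faithful, and the image of $h_*$ generates $\sT_W(V)$ under colimits. In particular, $h_*\colon\sT(W)\to\sT_W(V)$ is an equivalence if and only if it is fully faithful.
\end{prop}

\begin{proof}
First work with $\sI$. The counit $j^*j_*\to\id$ is an isomorphism on $\sC(V')$, where $j_*$ is the usual pushforward. By continuity it is an isomorphism everywhere.

Let $\mathcal A\subset\sI(V)$ be generated under colimits by $h_*\sC(W)$. Clearly $\mathcal A\subset\ker j^*$. By Lemmas \ref{lem:devissage} and \ref{lem:reg}, $\mathcal A$ contains every object of the heart killed by $j^*$. By right completeness, it contains every bounded below object killed by $j^*$.

The functor $R=\fib(\id\to j_*j^*)$ is continuous, takes values in $\ker j^*$, and sends $\sC(V)$ to bounded below objects. So it takes values in $\mathcal A$. Since $R$ is the identity on $\ker j^*$, we get $\mathcal A=\ker j^*$. Inverting $u$ gives the statements for $\sT$. The last claim follows because the image of a fully faithful continuous functor is closed under colimits.
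\end{proof}

\section{Nil-invariance of cyclic sheaves}\label{sec:nil}

\subsection{Negligible objects}
The fiber of a counit $h^*h_*F\to F$ is usually unbounded, so we need a notion of $u$-torsion suited to unbounded objects.

\begin{defn}
An object $M\in\sQ(Y)$ is \emph{negligible} if $\Ext^*(M,G)[u^{-1}]=0$ for every $G\in\sQ(Y)^+$.
\end{defn}

\begin{lem}\label{lem:negl}
\leavevmode
\begin{enumerate}
\item Negligible objects form a thick subcategory, which contains every object on which $u$ acts by zero.
\item Suppose that for every $n$ there is a map $M\to M_n$ with $M_n$ negligible and with fiber in $\sQ(Y)^{\le-n}$. Then $M$ is negligible.
\item Let $\Phi\colon\sQ(Y)\to\sQ(Y')$ be exact and $k[u]$-linear, with $\Phi(\sQ(Y)^{\le0})\subset\sQ(Y')^{\le d}$ for some $d$. Then $\Phi$ preserves negligible objects. This applies to pullbacks, to tensoring with a bounded above object, and to affine or tamely proper pushforwards.
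\item An almost perfect object $M$ on an $S^1$-stack $Y$ is negligible provided that $\Ext^*(M,G)[u^{-1}]=0$ for all $G\in\sC(Y)$.
\item For a field $\kappa$, the unit object $\kappa\in\sQ(\Spec\kappa)$ is not negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. In (2), a map from $M$ to a bounded below object factors through some $M_n$, and so is killed by a power of $u$.

Every map from $M$ to a bounded below object factors through one of the truncation maps $t_n\colon M\to\tau^{\ge-n}M$. Thus $M$ is negligible if and only if each $t_n$ is killed by a power of $u$. This proves (4), since $\tau^{\ge-n}M$ is then coherent. It also proves (3), since a map from $\Phi(M)$ to a bounded below object factors through $\Phi(t_n)$ for large $n$. Part (5) holds because $\Ext^*(\kappa,\kappa)=\kappa[u]$.
\end{proof}

The direction of the maps in (2) matters: negligible objects are not closed under colimits.

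For an equivariant morphism $h\colon W\to V$ and $F\in\sQ(W)$, put
\[
\cK_h(F):=\fib(h^*h_*F\to F).
\]

\begin{lem}\label{lem:criterion}
Let $h$ be tamely proper. Then $h_*\colon\sT(W)\to\sT(V)$ is fully faithful if and only if $\cK_h(F)$ is negligible for all $F\in\sC(W)$. In that case $\cK_h(\cO_W)$ is negligible too.
\end{lem}

\begin{proof}
Since $h_*$ is continuous and preserves compact objects, full faithfulness can be tested on compact generators. For $F,G\in\sC(W)$, adjunction gives a fiber sequence of $k[u]$-modules
\[
\Hom(F,G)\to\Hom(h_*F,h_*G)\to\Hom(\cK_h(F),G).
\]
The object $\cK_h(F)$ is almost perfect, so the first claim follows from Lemma \ref{lem:negl}(4). For the second, note that $\cK_h$ is right $t$-exact up to a shift, and apply Lemma \ref{lem:negl}(2) to the maps $\cK_h(\cO_W)\to\cK_h(\tau^{\ge-n}\cO_W)$.
\end{proof}

\subsection{Nil-invariance}

\begin{thm}\label{thm:general}
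In characteristic zero, let $h\colon W\to V$ be an equivariant closed immersion of $S^1$-stacks such that $\bL_{W/V}$ is negligible. Then $\cK_h(F)$ is negligible for every bounded above $F\in\sQ(W)$, and
\[
h_*\colon\sT(W)\longrightarrow\sT_W(V)
\]
is an equivalence.
\end{thm}

\begin{proof}
Let $P=W\times_VW$, with projections $p_1,p_2$ and diagonal $\Delta$. Put
\[
J=\fib(\cO_P\to\Delta_*\cO_W),\qquad N=\Delta^*J.
\]
Since $h$ is a closed immersion, $\cO_P\to\Delta_*\cO_W$ is an isomorphism on $H^0$. It is surjective on all cohomology sheaves, because it splits after applying the $t$-exact conservative functor $p_{2*}$. Hence $J\in\sQ(P)^{\le-1}$.

We first show that $N$ is negligible. The object $N[1]$ is the cofiber of the unit $\cO_W\to\Delta^*\Delta_*\cO_W$. By Lemma \ref{lem:hkr},
\[
N[1]\simeq\bigoplus_{n\ge1}\Sym^n(\bL_{W/V}[1]).
\]
In characteristic zero, the $n$th summand is a retract of $(\bL_{W/V}[1])^{\otimes n}$. It is therefore negligible, by Lemma \ref{lem:negl}(1) and (3). It lies in $\sQ(W)^{\le-2n}$, since $\bL_{W/V}\in\sQ(W)^{\le-1}$. Applying Lemma \ref{lem:negl}(2) to the projections onto finite partial sums shows that $N$ is negligible.

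Now let $F$ be bounded above. After a shift, $F\in\sQ(W)^{\le0}$. For $n\ge0$ define
\[
F_n:=p_{2*}(J^{\otimes n}\otimes p_1^*F)\in\sQ(W)^{\le-n}.
\]
Tensor the sequence $J\to\cO_P\to\Delta_*\cO_W$ with $J^{\otimes n}\otimes p_1^*F$ and apply $p_{2*}$. By the projection formula, we obtain cofiber sequences
\[
F_{n+1}\longrightarrow F_n\longrightarrow N^{\otimes n}\otimes F.
\]
Base change identifies $F_0$ with $h^*h_*F$, and the map $F_0\to F$ with the counit. Thus $F_1\simeq\cK_h(F)$.

For $n\ge1$, the object $N^{\otimes n}\otimes F$ is negligible by Lemma \ref{lem:negl}(3). Hence the cofiber $F_1/F_n$ is negligible for every $n\ge1$. The map $F_1\to F_1/F_n$ has fiber $F_n\in\sQ(W)^{\le-n}$, so $F_1$ is negligible by Lemma \ref{lem:negl}(2).

The last claim follows from Lemma \ref{lem:criterion} and Proposition \ref{prop:support}.
\end{proof}

\begin{cor}\label{cor:ideal}
If, in Theorem \ref{thm:general}, $h$ is also surjective, then $I=\fib(\cO_V\to h_*\cO_W)$ is negligible.
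\end{cor}

\begin{proof}
The counit is a retraction of $\cO_W\to h^*h_*\cO_W$. So $h^*I\simeq\cK_h(\cO_W)[-1]$, which is negligible. By adjunction, $\Ext^*(I,h_*G)[u^{-1}]=0$ for all $G\in\sC(W)$. The objects $h_*G$ generate $\sC(V)$ as a stable category, by Lemma \ref{lem:devissage}. Since $I$ is almost perfect, Lemma \ref{lem:negl}(4) applies.
\end{proof}

\section{The characteristic zero case}\label{sec:zero}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
In characteristic zero, let $i\colon Z\to X$ be a closed immersion of stacks with open complement $j\colon U\to X$. Then $i_*\colon\Pot(Z)\to\Pot_Z(X)$ is an equivalence, $j_*$ is fully faithful, and there is a fiber sequence $i_*i^!\to\id\to j_*j^*$. In particular, $\Pot(X_\red)\simeq\Pot(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:loops}, $\cL i$ is an equivariant closed immersion with complement $\cL U$. By Lemmas \ref{lem:cotangent} and \ref{lem:ind}, $u$ acts by zero on its cotangent complex. Theorem \ref{thm:general} now gives the equivalence, and Proposition \ref{prop:support} shows that $j_*$ is fully faithful. Both $i_*i^!$ and $\fib(\id\to j_*j^*)$ are right adjoint to the inclusion of $\Pot_Z(X)$, which gives the fiber sequence.
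\end{proof}

\begin{rem}
The proof gives a uniform bound before $u$ is inverted. For $h=\cL i$, Lemma \ref{lem:ind} shows that $u$ acts by zero on $N$. Let $F,G\in\sC(\cL Z)^\heartsuit$ and $m\geq 0$. Every map $F_1\to G[m]$ factors through $F_1/F_{m+1}$, which has $m$ layers, each killed by $u$. So the $m$th cohomology group of the cofiber of $\Hom(F,G)\to\Hom(h_*F,h_*G)$ is killed by $u^m$.
\end{rem}

\begin{rem}\label{rem:nonqc}
Suppose that $X$ is only a filtered union of open substacks $X_\lambda$ almost of finite type, as is the case for a moduli stack of bundles on a curve. Define $\Pot(X):=\lim_\lambda\Pot(X_\lambda)$. Since $i_*$ commutes with restriction to open substacks, the equivalence $\Pot(Z)\simeq\Pot_Z(X)$ passes to the limit.
\end{rem}

\subsection{An example}
The group below is a known type of counterexample to the linearity of smooth affine groups over the dual numbers, a question raised by B.~Conrad. We claim no novelty for it.

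\begin{exmp}\label{ex:nonscalloped}
Let $k$ be an algebraically closed field of characteristic zero, and let $R=k[\varepsilon]/\varepsilon^2$. Let $G$ be the $R$-scheme $\bG_m\times\bG_a\times\bG_a$ with multiplication
\[
(t,a,b)(t',a',b')=\big(tt'(1+\varepsilon ab'),\,a+a',\,b+b'\big).
\]
The classifying stack $X$ of $G$ has finite type over $k$, affine diagonal, and a single point.

Consider a representation of $G$ on a finite free $R$-module. On the summand where the central $\bG_m$ has weight $m$, two elements of the Lie algebra have commutator $m\varepsilon\cdot\id$. Taking traces shows that this summand vanishes unless $m=0$. So there is no representable morphism $X\to B\mathrm{GL}_n$.

A linearly scalloped stack with one point is quasi-fundamental (see \cite[\S7.2]{ES1}), and so admits such a morphism. Hence $X$ is not linearly scalloped. Theorem \ref{thm:main} still applies, and gives $\Pot(X)\simeq\Pot(B(\bG_m\times\bG_a^2))$.
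\end{exmp}

\section{The proper case}\label{sec:proper}

\subsection{Restriction to constant loops}
Let $P$ be a stack over a field $\kappa$, and let $y\in P(\kappa)$. Write $\cL_\kappa P$ for the loop space formed over $\kappa$. Evaluation at the constant loop at $y$ is equivariant, and we put
\[
\overline\cO(P,y):=\fib\big(\Gamma(\cL_\kappa P,\cO)\to\kappa\big)\in\sQ(\Spec\kappa).
\]
The first lemma holds in any characteristic.

\begin{lem}\label{lem:fiber}
Let $f\colon Y\to X$ be tamely proper, and suppose that $f_*\colon\Pot(Y)\to\Pot(X)$ is fully faithful. Let $y\colon\Spec\kappa\to Y$ be a field-valued point, and let $P=Y\times_X\Spec\kappa$ be the fiber through it. Then $\overline\cO(P,y)$ is negligible.
\end{lem}

\begin{proof}
By Lemma \ref{lem:criterion}, $\cK_{\cL f}(\cO_{\cL Y})$ is negligible. The constant loop $c\colon\Spec\kappa\to\cL Y$ at $y$ is equivariant, and $\cL Y\times_{\cL X}\Spec\kappa\simeq\cL_\kappa P$. Base change identifies $c^*\cK_{\cL f}(\cO_{\cL Y})$ with $\overline\cO(P,y)$. Now apply Lemma \ref{lem:negl}(3).
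\end{proof}

We will use the $S^1$-equivariant isomorphism
\[
\HH(\Perf(T)/\kappa)\simeq\Gamma(\cL_\kappa T,\cO)
\]
for algebraic spaces $T$ of finite type over $\kappa$, which is compatible with pullback. For $T=\Spec A$ it is the identification $\HH(A/\kappa)=S^1\otimes A$. The general case follows because both sides satisfy Nisnevich descent; for the left side see \cite[Appendix A]{CMNN}. Recall also that any exact $\kappa$-linear functor induces an equivariant map on Hochschild homology.

\begin{lem}\label{lem:point}
Let $P$ be a proper derived Deligne--Mumford stack over an algebraically closed field $\kappa$ of characteristic zero, and let $y\in P(\kappa)$. If $\overline\cO(P,y)$ is negligible, then $P_\red=\Spec\kappa$.
\end{lem}

\begin{proof}
We work over $\kappa$. Corollary \ref{cor:ideal} applies to $\cL P_\red\to\cL P$, by Lemmas \ref{lem:loops}, \ref{lem:cotangent} and \ref{lem:ind}. Taking global sections and using Lemma \ref{lem:negl}(3), we find that $\overline\cO(P,y)\to\overline\cO(P_\red,y)$ has negligible fiber. So we may assume that $P$ is classical and reduced.

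Suppose that $P$ has more than one point. Let $\overline P$ be its coarse space, a reduced proper algebraic space \cite{KM}. Choose a finite surjection $P'\to P$ from a scheme \cite[Th\'eor\`eme 16.6]{LMB}. The composite $\pi\colon P'\to\overline P$ is finite and surjective. By generic smoothness and generic flatness, there is a smooth $\kappa$-point $z$ of $\overline P$, different from the image of $y$, near which $\pi$ is flat of some degree $d\geq1$. The skyscraper sheaf $\cO_z$ is a perfect complex. Consider the equivariant maps
\[
\kappa\xrightarrow{\ \cO_z\ }\Gamma(\cL\overline P,\cO)\longrightarrow\Gamma(\cL P,\cO)\longrightarrow\Gamma(\cL P',\cO)\xrightarrow{\ \Gamma(P',-)\ }\kappa.
\]
The outer two are induced on Hochschild homology by the indicated functors from and to $\Perf(\kappa)$. Since $\Gamma(P',\pi^*\cO_z)\simeq\kappa^d$, the composite is multiplication by $d$, which is invertible.

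On the other hand, $\cO_z$ restricts to zero at $y$. So the map $\kappa\to\Gamma(\cL P,\cO)$ lifts to $\overline\cO(P,y)$. This makes $\kappa$ a retract of $\overline\cO(P,y)$, contradicting Lemma \ref{lem:negl}(5).

Thus $P$ is reduced with one point, so $P=BH$ for a finite group $H$. Then $\Gamma(\cL P,\cO)$ is the space of class functions on $H$, placed in degree zero. So $\overline\cO(P,y)$ is a sum of copies of $\kappa$, one for each non-identity conjugacy class. By Lemma \ref{lem:negl}(5) again, $H$ is trivial.
\end{proof}

\subsection{Full faithfulness}

\begin{thm}\label{thm:proper}
In characteristic zero, let $f\colon Y\to X$ be proper of Deligne--Mumford type. Then $f_*\colon\Pot(Y)\to\Pot(X)$ is fully faithful if and only if $f$ is finite and radicial. In that case its essential image is $\Pot_{f(Y)}(X)$, and it is an equivalence if and only if $f$ is surjective.
\end{thm}

\begin{proof}
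Suppose that $f_*$ is fully faithful. By Lemmas \ref{lem:fiber} and \ref{lem:point}, every nonempty geometric fiber of $f$ has reduction a point, with trivial stabilizer. So $f$ is representable and radicial. Being proper and quasi-finite, it is finite.

Conversely, suppose that $f$ is finite and radicial. Write $h\colon W\to V$ for $\cL f$. The diagonal $\delta\colon Y\to Y\times_XY$ is a surjective closed immersion, and $\cL\delta$ is the diagonal $\Delta\colon W\to W\times_VW$. By Lemma \ref{lem:loops}, $\Delta$ is a surjective closed immersion. By Lemmas \ref{lem:cotangent} and \ref{lem:ind}, its cotangent complex is negligible. Corollary \ref{cor:ideal} shows that
\[
J=\fib(\cO_{W\times_VW}\to\Delta_*\cO_W)
\]
is negligible. For $F\in\sC(W)$, base change gives $\cK_h(F)\simeq p_{2*}(J\otimes p_1^*F)$, which is negligible by Lemma \ref{lem:negl}(3). Thus $f_*$ is fully faithful, by Lemma \ref{lem:criterion}. Its image is $\Pot_{f(Y)}(X)$, by Lemma \ref{lem:loops} and Proposition \ref{prop:support}.

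Let $j\colon U\to X$ be the complement of $f(Y)$. Since $j_*$ is fully faithful, it remains to see that $\Pot(U)\neq0$ when $U$ is nonempty. The object $\cO_{\cL U}$ is not negligible, since its pullback to a constant loop is not. By Lemma \ref{lem:negl}(4), there is some $G\in\sC(\cL U)$ on which $u$ is not nilpotent. Then $G[u^{-1}]\ne0$.
\end{proof}

\subsection{Excision}

\begin{cor}\label{cor:excision}
In characteristic zero, consider a commutative square of stacks
\[
\begin{tikzcd}
E\arrow[r,"i'"]\arrow[d,"g"']&Y\arrow[d,"f"]\\
Z\arrow[r,"i"]&X
\end{tikzcd}
\]
in which $i$ and $i'$ are closed immersions, $|E|=f^{-1}|Z|$, and $f$ is proper of Deligne--Mumford type. Suppose that $f$ is finite, radicial and surjective over $U=X\setminus Z$. Then $!$-pullback gives an equivalence
\[
\Pot(X)\xrightarrow{\ \simeq\ }\Pot(Y)\times_{\Pot(E)}\Pot(Z).
\]
\end{cor}

\begin{proof}
The map $g$ is tamely proper, since $E\to Y\times_XZ$ is a closed immersion. Let $j$ and $j'$ be the complements of $i$ and $i'$, and let $f_U$ be the restriction of $f$ over $U$. By Theorem \ref{thm:proper}, $f_{U*}$ is an equivalence.

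We have $j^*f_*\simeq f_{U*}j'^*$, and hence $f^!j_*\simeq j'_*f_U^!$. The induced map $f_*j'_*\to j_*f_{U*}$ is also an isomorphism. Indeed, on $\sI$ both sides are continuous, and on coherent objects both are the usual pushforward.

We claim that $j'^*f^!i_*=0$. Again it suffices to work in $\sI$, with a coherent object $G$ on $\cL Z$. Write $h=\cL f$ and $a=\cL i$, and let $b$ be the base change of $a$ along $h$. For $F\in\sC(\cL Y)$, any map $h_*F\to a_*G$ factors through $a_*a^*h_*F\simeq h_*b_*b^*F$. Since $h_*$ has finite amplitude, it factors further through $h_*F'$, where $F'=\tau^{\ge-n}b_*b^*F$ for large $n$. By adjunction, every map from a compact object to $h^!a_*G$ factors through an object killed by $j'^*$. Writing $h^!a_*G$ as a filtered colimit of compact objects proves the claim.

The functor in the statement is conservative. If $i^!M=0$, then $M\simeq j_*j^*M$ by Theorem \ref{thm:main}, so $f^!M\simeq j'_*f_U^!j^*M$. This vanishes only if $M$ does.

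Its left adjoint sends a pair $(B,A)$, with $i'^!B\simeq C\simeq g^!A$, to the pushout
\[
M=f_*B\sqcup_{i_*g_*C}i_*A.
\]
It remains to check that the unit maps $A\to i^!M$ and $B\to f^!M$ are isomorphisms. The cofiber of $i_*A\to M$ is $f_*j'_*j'^*B\simeq j_*f_{U*}j'^*B$, which is killed by $i^!$. So the first unit is an isomorphism. It follows that the second is an isomorphism after applying $i'^!$, and by Theorem \ref{thm:main} we need only test it after applying $j'^*$.

The cofiber of $f_*B\to M$ is in the image of $i_*$, so by the claim we may replace $M$ by $f_*B$. The map $j'^*B\to j'^*f^!f_*B$ is an isomorphism for $B$ in the image of $i'_*$, since both sides vanish. For $B=j'_*B'$ it is the unit $B'\to f_U^!f_{U*}B'$, again an isomorphism. The fiber sequence of Theorem \ref{thm:main} gives the general case.
\end{proof}

\section{The case of an arbitrary base ring}\label{sec:base}

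\subsection{A cyclic cocycle of weight $p$}

\begin{lem}\label{lem:charp}
Let $\kappa$ be a field of characteristic $p>0$, and let $A$ be a connective associative $\kappa$-algebra with $\pi_0A=\kappa$. If $A\not\simeq\kappa$, then
\[
\overline\HH(A):=\fib\big(\HH(A/\kappa)\to\kappa\big)
\]
is not negligible.
\end{lem}

\begin{proof}
The group $\Ext^m(\overline\HH(A),\kappa)$ is dual to the reduced cyclic homology $\overline\HC_m(A)$, and $u$ is dual to Connes' operator $S$, up to sign; see \cite{Hoy}. We will find a functional on $\overline\HC_*(A)$ that is not killed by precomposition with any power of $S$.

Let $r\ge1$ be minimal with $\pi_rA\ne0$. The Postnikov truncation $\tau_{\le r}A$ is a square-zero extension of $\kappa$ \cite[\S7.4.1]{HA}, and it is split by the unit. Choose a nonzero $x\in\pi_rA$ and a linear projection $\pi_rA\to\kappa x$. We obtain maps of augmented associative algebras
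\[
\kappa\langle x\rangle\longrightarrow A\longrightarrow\kappa\oplus\kappa x,
\]
where the source is free on $x$ and the target is a trivial square-zero extension. The composite is the quotient by $x^2$. Give $x$ weight $1$ in the two outer algebras.

For a graded augmented algebra $\kappa\oplus I$, reduced cyclic homology is computed by the cyclic bicomplex of $I$ \cite[\S\S2.1, 2.2, 5.3]{Lod}. It has a row for each $n\ge1$, namely
\[
I^{\otimes n}\xleftarrow{\ 1-t\ }I^{\otimes n}\xleftarrow{\ 1+t+\dots+t^{n-1}\ }I^{\otimes n}\xleftarrow{\ 1-t\ }\cdots,
\]
where $t$ is the signed cyclic permutation. This row computes the group homology $H_*(\bZ/n,I^{\otimes n})$. The vertical differentials lower $n$ by one, and $S$ is the shift by two columns. We examine the summand of weight $p$.

For $I=\kappa x$, this summand is the single row $n=p$, with terms $\kappa\cdot x^{\otimes p}$. There $t$ is a scalar with $t^p=1$, so $t=1$ and all differentials vanish. Its homology is therefore one-dimensional in every degree $m\geq m_0:=pr+p-1$, and $S$ maps degree $m+2$ isomorphically onto degree $m$.

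For $I=x\kappa\langle x\rangle$, the summand has rows $n=1,\dots,p$, with finite-dimensional terms. The rows with $n<p$ form a subcomplex. Its total homology is finite-dimensional, because each such $n$ is invertible in $\kappa$. The quotient by this subcomplex is the summand for $\kappa x$, and the quotient map is induced by $x\kappa\langle x\rangle\to\kappa x$. Hence
\[
\overline\HC_m(\kappa\langle x\rangle)\to\overline\HC_m(\kappa\oplus\kappa x)
\]
is surjective in weight $p$ for all large $m$.

Let $\varphi$ be a nonzero functional on $\overline\HC_{m_0}(\kappa\oplus\kappa x)$ that factors through the weight $p$ part. For all large $\ell$, the functional $\varphi\circ S^\ell$ has nonzero pullback to $\kappa\langle x\rangle$. It therefore has nonzero pullback to $A$. So the pullback of $\varphi$ to $A$ is not killed by any power of $u$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:base}
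Let $k$ be any Noetherian ring, and let $i\colon Z\to X$ be a closed immersion of stacks over $k$. The following are equivalent.
\begin{enumerate}
\item $i_*\colon\Pot(Z)\to\Pot_Z(X)$ is an equivalence.
\item $i_*\colon\Pot(Z)\to\Pot(X)$ is fully faithful.
\item For every prime $p$, the derived base change $i\otimes_\bZ\bF_p$ is an open immersion.
\end{enumerate}
If $k$ is a field of positive characteristic, these hold if and only if $i$ is an open immersion.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{prop:support}.

Assume (2). Let $z\colon\Spec\kappa\to Z$ be a point with $\kappa$ a field of characteristic $p$. The fiber of $i$ through $z$ is $\Spec A$, with $\pi_0A=\kappa$, and $\overline\cO(\Spec A,z)=\overline\HH(A)$. Lemmas \ref{lem:fiber} and \ref{lem:charp} give $A\simeq\kappa$. Therefore $z^*\bL_{Z/X}=0$.

The complex $\bL_{Z/X}$ is almost perfect, so by Nakayama's lemma its restriction to $Z\otimes_\bZ\bF_p$ vanishes. Thus $i\otimes_\bZ\bF_p$ is an \'etale closed immersion, hence an open immersion. This proves (3). If $k$ is a field of characteristic $p$, the same argument gives $\bL_{Z/X}=0$, so that $i$ itself is an open immersion. Conversely, an open immersion satisfies (3).

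Assume (3). Put $h=\cL i$, and let $F\in\sC(\cL Z)$. Both the loop space and the functor $\cK_h$ commute with base change in $k$. By (3) and the factorization in the proof of Lemma \ref{lem:loops}, $h\otimes_\bZ\bF_p$ is an open immersion. Its counit is then an isomorphism, so $\cK_h(F)\otimes_\bZ\bF_p=0$.

Thus every prime acts invertibly on $\cK_h(F)$. Let $g\colon\cL Z\otimes_\bZ\bQ\to\cL Z$ be the projection, which is affine. Then
\[
\cK_h(F)\simeq g_*g^*\cK_h(F)\simeq g_*\cK_{h\otimes\bQ}(g^*F).
\]
The map $h\otimes\bQ$ is obtained by taking loops of a closed immersion over the Noetherian $\bQ$-algebra $k\otimes\bQ$. By Theorem \ref{thm:main} and Lemma \ref{lem:criterion}, $\cK_{h\otimes\bQ}(g^*F)$ is negligible. So $\cK_h(F)$ is negligible by Lemma \ref{lem:negl}(3), and Lemma \ref{lem:criterion} gives (2).
\end{proof}

\end{document}
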